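\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{fact}{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ket}[1]{| #1 \rangle}
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\square$\bigskip}

\begin{document}

\title{Uniqueness of the symplectic orbit and the degeneracy of entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawicki, Huckleberry and Ku\'s showed that for distinguishable particles the
separable states form the only symplectic orbit of the local unitary group. We
determine all irreducible representations of compact connected Lie groups for
which this uniqueness holds. Each simple factor must either have no spin larger
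than one for any of its root $SU(2)$ subgroups, or belong to one of two
exceptional series. For identical particles this leaves exactly the Young
diagrams with at most two columns. For distinguishable particles we also
strengthen the estimate of the degeneracy $D$ of the symplectic form. We
determine $D$ within a factor of two for any number of particles and show that
the tensor rank is at most $2^D$. For an even number of particles with any common
local spectrum we find the exact minimum and maximum of $D$.
\end{abstract}

\section{Introduction}

The entanglement of a pure state does not depend on the bases chosen for the
subsystems. It is thus a property of an orbit of the group $K$ of local unitary
transformations in the projective space $\PP(V)$ of the Hilbert space $V$. This
space carries the Fubini-Study symplectic form. The restriction of the form to an
orbit may have a kernel, whose dimension $D$ is called the \textit{degeneracy}.
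The orbit is symplectic when $D=0$.

Sawicki, Huckleberry and Ku\'s \cite{shk} proved that for $M$ distinguishable
particles $D$ vanishes exactly on the separable states. They also gave the
estimate
\begin{equation}\label{old}
\max_k\sum_n m_{k,n}^2-1\;\le\; D\;\le\;\sum_k\sum_n m_{k,n}^2-M,
\end{equation}
where $m_{k,n}$ are the multiplicities of the nonzero eigenvalues of the reduced
density matrix of the $k$-th particle. All orbits of two bosons and of two
fermions were later described in \cite{hks}, and symplectic orbits of bipartite
mixed states in \cite{oss}. Further computations of $D$ are given in
\cite{sk,ds}; see also the review \cite{review}.

A general quantum system is described by an irreducible representation $V$ of a
compact group $K$. Its nonentangled states are the coherent states, i.e.\ the
points of the orbit through the highest weight vector \cite{perelomov,bkov,gkm}.
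This orbit is always symplectic. The theorem of Kostant and Sternberg \cite{ks}
tests any given orbit, and already for the spin $3/2$ it exhibits a second
symplectic one. So the result of \cite{shk} does not extend to all systems.
Moreover, the two sides of (\ref{old}) may differ by the factor $M$. This leaves
two problems.
\begin{enumerate}
\item For which pairs $(K,V)$ is the orbit of nonentangled states the only
symplectic one?
\item What are the best bounds for $D$, and how entangled can a state with a
given $D$ be?
\end{enumerate}

We solve the first problem completely (Theorem~\ref{main}). For a simple group,
uniqueness holds if and only if the highest weight is at most $2$ on every coroot,
or it is $2\varpi_1$ for $Spin(2n+1)$ or $2\varpi_n$ for $Sp(n)$, $n\ge2$. For a
product of groups it must hold for each factor. To our knowledge this
classification is new. The main step is a construction of a second symplectic
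orbit in every other representation.

For the second problem we obtain bounds which imply both sides of (\ref{old}) and
differ by a factor of at most two (Theorems~\ref{half} and \ref{rank}). When all
particles have the same spectrum we find the largest value of $D$ for every
$M\ge3$ and the smallest for every even $M$ (Theorem~\ref{extreme}). The closest
earlier result on the lower bound is due to Lyons and Walck \cite{lw1,lw2}. They
showed that orbits of $M$ qubits have dimension at least $3M/2$, and that products
of singlets are extremal.

The next section fixes the notation and Section~\ref{sec:class} contains the
classification. Distinguishable and indistinguishable particles are treated in
Sections~\ref{sec:dist} and \ref{sec:ind}. The computations specific to groups
with two root lengths are collected in the Appendix.

\section{Symplectic orbits and weight vectors}

Let $V$ be an irreducible unitary representation of a compact connected Lie group
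$K$. The center acts trivially on $\PP(V)$, so we may assume that $K$ is a product
of simply connected simple groups. Put $\fr g=\fr k^\C$. To a root $\alpha$
correspond a root vector $E_\alpha$ and a coroot $H_\alpha$, with
$\alpha(H_\alpha)=2$. The simple roots $\alpha_i$ and the fundamental weights
$\varpi_i$ are numbered as in \cite{bourbaki}. We write $E_i=E_{\alpha_i}$,
$H_i=H_{\alpha_i}$ and $\varpi_0=0$. By $V_\lambda$ we denote the irreducible
representation with highest weight $\lambda$, and by $v_\lambda$ its highest
weight vector.

We use the following results of Kostant and Sternberg \cite{ks,gs}, which are
also reviewed in \cite{shk}. If $\mu$ is the moment map, then the degeneracy of
the orbit through $x$ is
\begin{equation}\label{D}
D(x)=\dim\mathrm{Stab}(\mu(x))-\dim\mathrm{Stab}(x).
\end{equation}
An orbit is symplectic if and only if it contains a point $[v]$, where $v$ is a
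weight vector of some weight $\nu$ and $E_{\pm\alpha}v=0$ whenever
$\nu(H_\alpha)=0$. In this case $\mu$ maps it bijectively onto the coadjoint orbit
of $\nu$.

Using the Weyl group we can make $\nu$ dominant. The roots orthogonal to $\nu$ are
then generated by simple ones. Since $E_iv=H_iv=0$ implies $E_{-\alpha_i}v=0$,
the vectors in question form the space
\begin{equation}\label{S}
S_\lambda(\nu)=\{v\in V_\lambda\ \mbox{of weight}\ \nu:\ E_iv=0\
\mbox{whenever}\ \nu(H_i)=0\}.
\end{equation}
A coadjoint orbit meets the dominant chamber exactly once, and we obtain

\begin{fact}\label{param}
The symplectic orbits in $\PP(V_\lambda)$ are in one to one correspondence with
the points of the disjoint union of the spaces $\PP(S_\lambda(\nu))$, with $\nu$
dominant.
\end{fact}

\begin{defi}
A dominant weight $\lambda$ is \emph{rigid} if $S_\lambda(\nu)=0$ for all dominant
$\nu\ne\lambda$, i.e.\ if $K.[v_\lambda]$ is the only symplectic orbit in
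$\PP(V_\lambda)$.
\end{defi}

\begin{ex}
For $SU(2)$ and spin $j>0$, each state $\ket{j,m}$ with $m>0$ gives one symplectic
orbit, and there are no others. Uniqueness holds only for $j\le1$.
\end{ex}

For a product of two groups, (\ref{S}) gives
\begin{equation}\label{prod}
S_{(\lambda_1,\lambda_2)}(\nu_1,\nu_2)=S_{\lambda_1}(\nu_1)\otimes
S_{\lambda_2}(\nu_2).
\end{equation}
It is therefore enough to study simple groups. The standard Cartan product
argument gives a further reduction.

\begin{fact}\label{cartan}
For dominant $\lambda,\nu,\kappa$ we have
$\dim S_{\lambda+\kappa}(\nu+\kappa)\ge\dim S_\lambda(\nu)$. In particular, if
$\lambda$ is not rigid, neither is $\lambda+\kappa$.
\end{fact}
\begin{pf}
Let $P:V_\lambda\otimes V_\kappa\to V_{\lambda+\kappa}$ be the equivariant
projection and $0\ne v\in S_\lambda(\nu)$. If $(\nu+\kappa)(H_i)=0$, then
$\nu(H_i)=0$, so $E_i$ annihilates $v\otimes v_\kappa$. Hence
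$P(v\otimes v_\kappa)\in S_{\lambda+\kappa}(\nu+\kappa)$. Some product of positive
root vectors takes $v$ to a nonzero multiple of $v_\lambda$. It takes
$v\otimes v_\kappa$ to a nonzero multiple of $v_\lambda\otimes v_\kappa$, so
$P(v\otimes v_\kappa)\ne0$.
\end{pf}

\section{Systems with a single symplectic orbit}\label{sec:class}

\subsection{Small spins}

Define
\begin{equation}
\ell(\lambda)=\max_\alpha\lambda(H_\alpha).
\end{equation}
All weights of $V_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$,
so they are at most $\ell(\lambda)$ on every coroot. Thus $\ell(\lambda)/2$ is the
largest spin occurring in $V_\lambda$ for the root $SU(2)$ subgroups.

\begin{fact}\label{small}
If $\ell(\lambda)\le2$, then $\lambda$ is rigid.
\end{fact}
\begin{pf}
Let $0\ne v\in S_\lambda(\nu)$. If $\nu(H_i)=0$, then $E_iv=0$ by definition.
Otherwise $(\nu+\alpha_i)(H_i)\ge3$, so $\nu+\alpha_i$ is not a weight and again
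$E_iv=0$. Hence $v$ is a highest weight vector.
\end{pf}

\subsection{Construction of a second orbit}

For the converse we need a vector of a lower weight $\nu$ which is annihilated by
all root vectors orthogonal to $\nu$. Weight multiplicities alone do not provide
it, so we write it down explicitly.

\begin{fact}\label{step}
Let $\lambda$ be dominant and let $\beta$ be a positive root such that
\begin{enumerate}
\item[(a)] $\lambda(H_\beta)\ge3$ and $\nu=\lambda-\beta$ is dominant,
\item[(b)] $\beta+\alpha_i$ is not a root whenever $\nu(H_i)=0$.
\end{enumerate}
Then $S_\lambda(\nu)\ne0$. If $\beta$ is a long root, (b) follows from (a).
\end{fact}
\begin{pf}
If $\nu(H_i)=0$, then $\beta(H_i)=\lambda(H_i)\ge0$, so $\beta+\alpha_i$ is longer
than $\beta$. This proves the last statement.

Let $(\cdot,\cdot)$ be the Killing form, and let $X\mapsto X^\dagger$ be the
antilinear map of $\fr g$ equal to $-1$ on $\fr k$. Then $(X,X^\dagger)>0$ for
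$X\ne0$, and $[X,Y]^\dagger=[Y^\dagger,X^\dagger]$. Choose root vectors $X_\gamma$
with $(X_\gamma,X_\gamma^\dagger)=1$. Let $\fr l$ be spanned by the Cartan
subalgebra and the $X_\gamma$ with $(\nu,\gamma)=0$, and let $\fr u$ be spanned by
the $X_\gamma$ with $(\nu,\gamma)>0$. The weight $\nu$ extends to a character of
$\fr l$. By (a) we have $(\nu,\beta)>0$.

By (b), $X_\beta$ is a highest weight vector for $\fr l$. It generates an
irreducible $\fr l$-module $\fr m\subset\fr u$. This module is spanned by the
$X_\gamma$ with $\gamma$ in some set $\Gamma$, and $(\nu,\gamma)=(\nu,\beta)$ on
$\Gamma$. The vector $v_\lambda$ generates an irreducible $\fr l$-module $W$,
which is annihilated by $\fr u$. The modules $\fr m\otimes\C_\nu$ and $W$ have the
same highest weight. Hence there is a linear isomorphism $\phi:\fr m\to W$ with
$\phi(X_\beta)=v_\lambda$ and
\begin{equation}\label{phi}
Y\phi(X)=\phi([Y,X])+\nu(Y)\phi(X),\qquad Y\in\fr l,\quad X\in\fr m.
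\end{equation}
Define
\begin{equation}
v=\sum_{\gamma\in\Gamma}X_\gamma^\dagger\,\phi(X_\gamma).
\end{equation}
The $X_\gamma^\dagger$ and the $X_\gamma$ are dual bases of dual $\fr l$-modules,
so the tensor $\sum_\gamma X_\gamma^\dagger\otimes X_\gamma$ is invariant.
Consequently $Yv=\nu(Y)v$ for $Y\in\fr l$, which means $v\in S_\lambda(\nu)$.

It remains to show that $v\ne0$. The elements
$Y_\gamma=[X_\beta,X_\gamma^\dagger]$ belong to $\fr l$. We have
$\nu(Y_\beta)=(\nu,\beta)$, and $\nu(Y_\gamma)=0$ for $\gamma\ne\beta$. Moreover
$[Y_\gamma,X_\gamma]=c_\gamma X_\beta$, where
\[
c_\gamma=([Y_\gamma,X_\gamma],X_\beta^\dagger)
=(Y_\gamma,[X_\gamma,X_\beta^\dagger])=(Y_\gamma,Y_\gamma^\dagger)\ge0.
\]
Using $X_\beta W=0$ and (\ref{phi}) we get
\[
X_\beta v=\sum_{\gamma}Y_\gamma\phi(X_\gamma)
=\Big((\nu,\beta)+\sum_\gamma c_\gamma\Big)v_\lambda\ne0,
\]
which finishes the proof.
\end{pf}

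\begin{fact}\label{ade}
If $K$ is of type $A$, $D$ or $E$ and $\ell(\lambda)\ge3$, then $\lambda$ is not
rigid.
\end{fact}
\begin{pf}
Take a positive root $\beta$ of the smallest height with $\lambda(H_\beta)\ge3$.
All roots are long, so we only have to check that $\lambda-\beta$ is dominant.
This is clear if $\beta$ is simple. Otherwise $\beta(H_i)\le1$ for all $i$. If
$\beta(H_i)=1$, then $\beta-\alpha_i$ is a positive root of smaller height with
the coroot $H_\beta-H_i$. By minimality $\lambda(H_\beta-H_i)\le2$, hence
$\lambda(H_i)\ge1$.
\end{pf}

\subsection{The classification}

With two root lengths the converse of Fact~\ref{small} is false. We prove in the
Appendix that it fails for exactly two series, both with $\ell(\lambda)=4$
(Facts~\ref{exc} and \ref{rest}). Together with (\ref{prod}) and
Facts~\ref{small} and \ref{ade} this gives our main result.

\begin{theo}\label{main}
Let $K=K_1\times\dots\times K_M$ be a product of simply connected compact simple
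groups acting on $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_M}$. The
nonentangled states form the only symplectic orbit in $\PP(V)$ if and only if for
every $k$ one of the following holds:
\begin{enumerate}
\item $\lambda_k(H_\alpha)\le2$ for all roots $\alpha$ of $K_k$;
\item $K_k=Spin(2n+1)$, $n\ge2$, and $\lambda_k=2\varpi_1$;
\item $K_k=Sp(n)$, $n\ge2$, and $\lambda_k=2\varpi_n$.
\end{enumerate}
\end{theo}

The numbers $\ell(\varpi_i)$ are the coefficients of the highest coroot, and
$\ell$ is additive. The nonzero rigid weights are therefore the following.
\begin{center}
\begin{tabular}{l|l}
$A_n$ & all $\varpi_i$ and all $\varpi_i+\varpi_j$\\
$B_n$, $C_n$ ($n\ge2$) & all $\varpi_i$, $2\varpi_1$, $2\varpi_n$\\
$D_n$ ($n\ge4$) & all $\varpi_i$, and $\varpi_i+\varpi_j$ with $i,j\in\{1,n-1,n\}$\\
$E_6$ & $\varpi_i$ with $i\ne4$, $2\varpi_1$, $\varpi_1+\varpi_6$, $2\varpi_6$\\
$E_7$ & $\varpi_1$, $\varpi_2$, $\varpi_6$, $\varpi_7$, $2\varpi_7$\\
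$E_8$ & $\varpi_1$, $\varpi_8$\\
$F_4$ & $\varpi_1$, $\varpi_4$\\
$G_2$ & $\varpi_1$
\end{tabular}
\end{center}
The theorem of \cite{shk} is the case $K_k=SU(N)$, $\lambda_k=\varpi_1$. The
highest weight orbit is the only orbit which is a complex submanifold
\cite{ks,gs}. So Theorem~\ref{main} also lists the systems in which every
symplectic orbit is a K\"ahler submanifold.

\section{Distinguishable particles}\label{sec:dist}

We now take $V=\C^{N_1}\otimes\dots\otimes\C^{N_M}$ and
$K=SU(N_1)\times\dots\times SU(N_M)$. Let $\Psi$ be a unit vector with reduced
density matrices $\rho_k$. Denote by $\cH_{k,n}$, $n=1,\dots,q_k$, the eigenspaces
of $\rho_k$ belonging to nonzero eigenvalues, and put $m_{k,n}=\dim\cH_{k,n}$.

The stabilizer of $\mu([\Psi])$ consists of the local unitaries commuting with all
$\rho_k$. Phases and unitaries acting on the kernels of the $\rho_k$ do not move
$[\Psi]$. Hence (\ref{D}) reads
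\begin{equation}\label{Dl}
D(\Psi)=\dim\fr l-\dim\fr h,\qquad \fr l=\bigoplus_{k,n}\fr u(\cH_{k,n}),\quad
\fr h=\{X\in\fr l:X\Psi\in\C\Psi\}.
\end{equation}
We write $\fr l=\fr z\oplus\bigoplus_k\fr s_k$, where $\fr z$ is the center and
$\fr s_k=\bigoplus_n\fr{su}(\cH_{k,n})$. We will use twice the following
observation.

\begin{fact}\label{two}
$[\fr h,\fr h]\cap\fr s_k=0$ for every $k$.
\end{fact}
\begin{pf}
The algebra $\fr h$ acts on $\Psi$ by a character, so $[\fr h,\fr h]\Psi=0$. For
$0\ne X\in\fr s_k$ we have $\|X\Psi\|^2=\mathrm{Tr}(\rho_kX^\dagger X)>0$.
\end{pf}

\subsection{The degeneracy within a factor of two}

Decompose $\Psi=\sum_{\mathbf n}\Psi_{\mathbf n}$ into \textit{blocks}
$\Psi_{\mathbf n}\in\cH_{1,n_1}\otimes\dots\otimes\cH_{M,n_M}$. To each nonzero
block assign the point $(e_{n_1},\dots,e_{n_M})\in\bigoplus_k\mathbb R^{q_k}$, and
let $\delta$ be the dimension of the affine span of these points. Put
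\begin{equation}
a_k=\dim\fr s_k=\sum_n(m_{k,n}^2-1),\qquad a=\sum_ka_k.
\end{equation}
Both $\delta$ and $a$ can be read off once the $\rho_k$ are diagonalized. Every
$\cH_{k,n}$ occurs in some nonzero block, so
\begin{equation}\label{delta}
\max_k(q_k-1)\le\delta\le\sum_k(q_k-1).
\end{equation}

An element of $\fr z$ acts on each $\cH_{k,n}$ by a scalar $it_{k,n}$. It belongs
to $\fr h$ exactly when $\sum_kt_{k,n_k}$ is the same for all nonzero blocks. Thus
$\fr h\cap\fr z$ has codimension $\delta$ in $\fr z$. If $\fr n$ denotes the
projection of $\fr h$ to $\bigoplus_k\fr s_k$, then (\ref{Dl}) becomes
\begin{equation}\label{Dn}
D(\Psi)=\delta+a-\dim\fr n.
\end{equation}

\begin{defi}
The state $\Psi$ is \emph{paired} if the spaces $\cH_{k,n}$ of dimension larger
than one can be divided into pairs, each consisting of two spaces of equal
dimension belonging to different particles, and a maximally entangled vector can
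be chosen for each pair, so that every nonzero block is a tensor product of some
of the chosen vectors and of vectors from one-dimensional eigenspaces.
\end{defi}

\begin{fact}\label{n}
We have $\dim\fr n\le a/2$, with equality if and only if $\Psi$ is paired.
\end{fact}
\begin{pf}
Write $\fr n=\fr n'\oplus\fr c$, where $\fr c$ is the center and
$\fr n'=[\fr n,\fr n]=[\fr h,\fr h]$. Let $\pi_k$ be the projection to $\fr s_k$
and $c_k=\dim\pi_k\fr c$. By Fact~\ref{two} each simple ideal of $\fr n'$ is mapped
injectively by at least two of the $\pi_k$. Hence
\begin{equation}\label{n1}
\dim\fr n'\le\frac12\sum_k\dim\pi_k\fr n',\qquad \dim\fr c\le\sum_kc_k.
\end{equation}
Fix $k$, and let $\cH_{k,n}$ split into $u_n$ joint eigenspaces of $\pi_k\fr c$.
Then $c_k\le\sum_n(u_n-1)$. The semisimple algebra $\pi_k\fr n'$ commutes with
$\pi_k\fr c$, so it lies in the sum of the special unitary algebras of these joint
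eigenspaces. Splitting a space into parts of dimensions $f$ and $g$ lowers the
dimension of such a sum by $2fg+1\ge3$. Therefore
$\dim\pi_k\fr n'\le a_k-3c_k$, and (\ref{n1}) gives
\[
\dim\fr n\le\frac a2-\frac12\sum_kc_k.
\]

Suppose that $\dim\fr n=a/2$. Then $\fr c=0$, $\pi_k\fr n'=\fr s_k$ for all $k$,
and each simple ideal of $\fr n'$ acts on exactly two particles. Such an ideal
projects isomorphically onto $\fr{su}(\cH)$ and $\fr{su}(\cH')$ for two
eigenspaces $\cH,\cH'$, and every eigenspace of dimension larger than one occurs
for exactly one ideal. This defines the pairs. The ideal annihilates every block.
A nonzero block therefore involves both of $\cH,\cH'$ or neither. In the first
case it has as a tensor factor an invariant vector of $\cH\otimes\cH'$. By Schur's
lemma this vector is maximally entangled and unique up to a scalar. Hence $\Psi$
is paired.

Conversely, in a paired state each pair of $m$-dimensional spaces contributes a
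copy of $\fr{su}(m)$ to $\fr n$, so $\dim\fr n\ge a/2$.
\end{pf}

Inserting this into (\ref{Dn}) we obtain

\begin{theo}\label{half}
For every pure state of any number of distinguishable particles,
\begin{equation}\label{new}
\delta+\frac12\sum_{k,n}(m_{k,n}^2-1)\;\le\;D(\Psi)\;\le\;
\delta+\sum_{k,n}(m_{k,n}^2-1).
\end{equation}
The lower bound is attained exactly by the paired states. If all nonzero local
eigenvalues are simple, then $D(\Psi)=\delta$.
\end{theo}

By (\ref{delta}) the upper bound implies the one in (\ref{old}). Every
two-particle state is paired, and we recover the formula $D=\sum_nm_n^2-1$ of
\cite{shk}. For $M$ maximally mixed $N$-level particles the lower bound is
$M(N^2-1)/2$, whereas (\ref{old}) gives $N^2-1$.

\subsection{Degeneracy and tensor rank}

Let $R(\Psi)$ be the tensor rank, i.e.\ the smallest number of simple tensors with
sum $\Psi$. Its logarithm is the Schmidt measure of \cite{eb}. Put
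\[
r_k=\sum_nm_{k,n},\qquad b_k=\sum_nm_{k,n}(m_{k,n}-1).
\]

For a compact Lie algebra let $\sigma(\fr a)=\dim\fr a-\mathrm{rank}\,\fr a$. If
$\fr a\subset\fr b$, a maximal abelian subalgebra $\fr t_{\fr a}$ of $\fr a$
extends to a maximal abelian subalgebra $\fr t_{\fr b}$ of $\fr b$, and
$\fr t_{\fr b}\cap\fr a=\fr t_{\fr a}$. Thus $\fr a/\fr t_{\fr a}$ embeds in
$\fr b/\fr t_{\fr b}$, and $\sigma(\fr a)\le\sigma(\fr b)$.

Choose such subalgebras for $\fr h\subset\fr l$. By (\ref{Dl}),
\[
D(\Psi)=\sigma(\fr l)-\sigma(\fr h)+d,\qquad
d=\dim\fr t_{\fr l}-\dim(\fr t_{\fr l}\cap\fr h).
\]
Here $\sigma(\fr l)=\sum_jb_j$. By Fact~\ref{two}, $[\fr h,\fr h]$ embeds in
$\bigoplus_{j\ne k}\fr s_j$ for each $k$. It follows that
$\sigma(\fr h)=\sigma([\fr h,\fr h])\le\sum_{j\ne k}b_j$, and so
$D(\Psi)\ge b_k+d$.

The algebra $\fr t_{\fr l}$ consists of the operators diagonal in some orthonormal
eigenbases of the $\rho_k$. Expand $\Psi$ in the corresponding product basis, and
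assign to each nonzero term the point
$(e_{i_1},\dots,e_{i_M})\in\bigoplus_k\mathbb R^{r_k}$. As before, $d$ is the
dimension of the affine span of these points, and $d\ge r_j-1$ for all $j$. A
point of a $d$-dimensional affine subspace is determined by $d$ suitably chosen
coordinates. Our points have coordinates $0$ and $1$, so there are at most $2^d$
of them. We have proved

\begin{theo}\label{rank}
For every pure state of any number of distinguishable particles,
\begin{equation}
D(\Psi)\ge\max_kb_k+\max\Big\{\max_kr_k-1,\ \log_2R(\Psi)\Big\}.
\end{equation}
In particular $R(\Psi)\le2^{D(\Psi)}$.
\end{theo}

Since $b_k+r_k=\sum_nm_{k,n}^2$, this implies the lower bound in (\ref{old}). The
case $D=0$ of the last inequality is the theorem of \cite{shk}. The inequality is
sharp for every value of $D$: a product of $D$ entangled qubit pairs, each with
unequal Schmidt coefficients, has degeneracy $D$ and rank $2^D$.

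\subsection{Particles with a common spectrum}

Consider the states for which all $\rho_k$ have the same nonzero eigenvalues
$p_1,\dots,p_q$, with multiplicities $m_1,\dots,m_q$. Denote by $D_{\min}$ and
$D_{\max}$ the extreme values of $D$ on this set. Put $r=\sum_nm_n$ and
$s=\sum_n(m_n^2-1)$. By (\ref{delta}) and (\ref{new}),
\begin{equation}\label{range}
\frac M2s+q-1\le D_{\min}\le D_{\max}\le M(s+q-1).
\end{equation}

To approach the lower end, take mutually orthogonal spaces $\cH_n$ of dimensions
$m_n$ and the state
\[
\Psi=\sum_n\sqrt{m_np_n}\,\Phi_n,\qquad \Phi_n\in\cH_n^{\otimes M}.
\]
For even $M$ let $\Phi_n$ be a product of $M/2$ normalized maximally entangled
pairs. Then $\Psi$ has the required spectra, it is paired, and $\delta=q-1$. So
the first inequality in (\ref{range}) is an equality. For odd $M\ge3$ use
$(M-3)/2$ pairs and one triple $m_n^{-1/2}\sum_i\ket{iii}$. Then
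$\dim\fr n\ge(M-3)s/2$, and (\ref{Dn}) gives $D\le(M+3)s/2+q-1$.

For the upper end we need a state without continuous symmetries. For maximally
mixed particles the existence of such states is known \cite{blrv}.

\begin{fact}\label{free}
If $M\ge4$, or $M=3$ and $r\ge3$, then $D_{\max}=M(s+q-1)$.
\end{fact}
\begin{pf}
We first choose a set $C\subset\{1,\dots,r\}^M$ of strings with these properties:
\begin{enumerate}
\item[(i)] it contains the constant strings, and any two of its strings differ in
at least two places;
\item[(ii)] the number $c_i$ of its nonconstant strings with the symbol $i$ at the
place $k$ does not depend on $k$;
\item[(iii)] if $\sum_kf_k(i_k)$ is constant on $C$, then each function $f_k$ is
constant.
\end{enumerate}
For $M\ge4$ take the constant strings and all strings with the same symbol $j\ne1$
at two places and $1$ elsewhere. Then (i) and (ii) are clear. In (iii) the
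differences $g_k=f_k(j)-f_k(1)$ satisfy $g_k+g_l=0$ for all $k\ne l$, so they
vanish. For $M=3$ take the triples (row, column, entry) of an idempotent Latin
square of order $r$, which exists for $r\ne2$ \cite{lr}. Here (iii) follows by
summing over the triples with one coordinate fixed.

Let $x_1,\dots,x_r$ be the eigenvalues listed with multiplicities. For small
$\epsilon>0$ put
\[
\Psi_\epsilon=\sum_i\sqrt{x_i-\epsilon^2c_i}\,\ket{i\dots i}
+\epsilon\sum_{\mathbf i\in C\ \mathrm{nonconstant}}\ket{\mathbf i}.
\]
By (i) and (ii) every $\rho_k$ equals $\mathrm{diag}(x_1,\dots,x_r)$.

Let $X\in\fr h$, and write $X=X^d+X^o$ for its diagonal and off-diagonal parts.
Let $\Pi$ project onto the strings which differ from a constant string in exactly
one place. None of these is in $C$, so $\Pi X^o\Psi_\epsilon=0$. Since $M\ge3$,
each of them determines the constant string and the place. Hence the linear map
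$X^o\mapsto\Pi X^o\Psi_0$ is injective. It stays injective when $\Psi_0$ is
replaced by $\Psi_\epsilon$ with small $\epsilon$, and so $X^o=0$. Now (iii) shows
that $X$ is a scalar on each particle. Thus $\dim\fr h=M$, and (\ref{Dl}) gives
the claim.
\end{pf}

There remain three qubits, with a spectrum $(1-p,p)$ and $0<p\le1/2$; the case
$r=1$ is trivial. For $p<1/2$ the state
\[
\sqrt{1-3p/2}\,\ket{000}+\sqrt{p/2}\,\big(\ket{011}+\ket{101}+\ket{110}\big)
\]
has $D=\delta=3$, which is the upper bound in (\ref{range}). For $p=1/2$ all
states lie on the GHZ orbit, which has $D=7$ \cite{sk}. Altogether we have

\begin{theo}\label{extreme}
For every common spectrum and every even $M$,
\begin{equation}\label{min}
D_{\min}=\frac M2\sum_n(m_n^2-1)+q-1.
\end{equation}
For odd $M\ge3$ the right hand side is a lower bound, and $D_{\min}$ exceeds it by
at most $\frac32\sum_n(m_n^2-1)$. For every $M\ge3$,
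\begin{equation}
D_{\max}=M\Big(\sum_nm_n^2-1\Big),
\end{equation}
except for three maximally mixed qubits, where $D=7$.
\end{theo}

\section{Indistinguishable particles}\label{sec:ind}

Identical particles with the one-particle space $\C^N$ are described by $K=SU(N)$
and a Young diagram $\lambda=(\lambda_1,\dots,\lambda_N)$. One row corresponds to
bosons, one column to fermions, and other diagrams to parastatistics \cite{gkm}.
We delete the columns of length $N$, so that $\lambda_N=0$ and
$\ell=\ell(\lambda)=\lambda_1$. By Theorem~\ref{main} the symplectic orbit is
unique exactly when $\lambda$ has at most two columns. We now describe what happens
for the other diagrams.

A dominant weight $\nu$ of $V_\lambda$ is a partition of $|\lambda|$ with parts at
most $\ell$. Let $n_j$ and $l_j$ be the numbers of entries equal to $j$ in
$(\nu_1,\dots,\nu_N)$ and in $(\lambda_1,\dots,\lambda_N)$. The space
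$S_\lambda(\nu)$ consists of the vectors on which $\prod_jGL(n_j)$ acts by
$\prod_j\det^j$. By the branching rule its dimension is the coefficient of the
Schur function $s_\lambda$ in the product of the Schur functions of the rectangles
with $n_j$ rows of length $j$ \cite{macdonald}. Transposing all diagrams we get
\begin{equation}\label{lr}
\dim S_\lambda(\nu)=\mbox{multiplicity of}\ W_{\lambda'}\ \mbox{in}\
W_{(n_1)}\otimes W_{(n_2,n_2)}\otimes\dots\otimes W_{(n_\ell,\dots,n_\ell)},
\end{equation}
where $W_\kappa$ is the irreducible $GL(\ell)$-module with highest weight $\kappa$.

\textit{Bosons.} For $\lambda=(M)$ the weight spaces are spanned by the occupation
number states. Such a state lies in $S_\lambda(\nu)$ exactly when its nonzero
occupation numbers are distinct. For example, the entangled state
$\ket{001}+\ket{010}+\ket{100}$ of three bosons has a symplectic orbit.

\textit{Three columns.} By Pieri's rule the product (\ref{lr}) is multiplicity
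free. Its constituents are $(n_1+n_2-t,n_2,t)+(n_3,n_3,n_3)$ with
$0\le t\le\min(n_1,n_2)$. So $S_\lambda(\nu)\ne0$ exactly when
$(n_0,n_1,n_2,n_3)=(l_0-t,l_1+t,l_2+t,l_3-t)$ for some $0\le t\le\min(l_0,l_3)$.

\textit{Four columns and $l_2=0$.} The number (\ref{lr}) counts the common
constituents of the multiplicity free modules $W_{(n_1)}\otimes W_{(n_2,n_2)}$ and
$W_{\lambda'}\otimes W_{(n_3)}\otimes\det^{-n_3-n_4}$. Those of the first are of
the form $(n_1+n_2-t,n_2,t,0)$. Since $\lambda'_2=\lambda'_3$, all those of the
second have the same third entry. Hence $\dim S_\lambda(\nu)\le1$.

\textit{Other diagrams.} Inserting the same row into $\lambda$ and $\nu$ adds the
same dominant weight to $\lambda'$ and to one factor in (\ref{lr}). This does not
decrease the multiplicity: by the Borel-Weil theorem it corresponds to
multiplying highest weight vectors by a fixed nonzero section. It is therefore
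enough to find a selection of rows of $\lambda$, including $\ell$ and $0$, for
which some space (\ref{S}) has dimension at least two. For the pairs
\[
(\lambda;\nu)=(420;321),\quad(510;321),\quad(540;432),\quad(5500;4321)
\]
the weight $\nu$ is regular and has multiplicity two, so $\dim S_\lambda(\nu)=2$.

Suppose that $\lambda$ has a row $j$ with $0<j<\ell$, and either $\ell\ge5$ or
$(\ell,j)=(4,2)$. Then the weight $(\ell,j,0)$ of $SU(3)$ is the sum of one of the
first three diagrams and a dominant weight, and Fact~\ref{cartan} applies. If all
rows equal $\ell\ge5$ or $0$, and each value occurs at least twice, we use
$(\ell,\ell,0,0)$ and the fourth pair. The only diagrams not yet covered are the
duals of the bosonic ones, whose weight spaces are one-dimensional. By
Fact~\ref{param} we conclude

\begin{theo}\label{ident}
Let $SU(N)$ act on $V_\lambda$, with $\lambda_N=0$. The symplectic orbit is unique
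if and only if $\lambda_1\le2$. The number of symplectic orbits is finite if and
only if $\lambda_1\le3$, or $\lambda_1=4$ and no row has length $2$, or $V_\lambda$
is a symmetric power of $\C^N$ or of its dual. For $\lambda_1=3$ this number is
$1+\min(l_0,l_3)$. For $M$ bosons it is the number of partitions of $M$ into at
most $N$ distinct parts.
\end{theo}

\section{Summary and outlook}

We have found all irreducible quantum systems in which the degeneracy of the
symplectic form detects every entangled state. They include distinguishable
particles and fermions in any number, but not three or more bosons. For
distinguishable particles the degeneracy bounds the Schmidt measure from above,
and the local eigenspace decomposition determines it within a factor of two.

Two questions are not settled here. For an odd number of particles with a
degenerate common spectrum we know $D_{\min}$ only up to an error independent of
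$M$, and for unequal spectra we have only the general bounds. For simple groups
other than $SU(N)$ we have not decided which nonrigid representations have
finitely many symplectic orbits.

\section{Appendix}

We use the coordinates $\varepsilon_i$ of \cite{bourbaki}. In types $B_n$ and
$C_n$ we have $\varpi_i=\varepsilon_1+\dots+\varepsilon_i$, except that
$\varpi_n=\frac12(\varepsilon_1+\dots+\varepsilon_n)$ for $B_n$. In type $F_4$,
\[
\varpi_1=(1,1,0,0),\quad\varpi_2=(2,1,1,0),\quad
\varpi_3=\tfrac12(3,1,1,1),\quad\varpi_4=(1,0,0,0).
\]

\subsection{The two exceptional series}

\begin{fact}\label{exc}
For $n\ge2$ the weights $2\varpi_1$ of $B_n$ and $2\varpi_n$ of $C_n$ are rigid.
\end{fact}
\begin{pf}
For $B_n$ the representation is the traceless part of $\Sym^2\C^{2n+1}$. Let
$z_0,z_{\pm1},\dots,z_{\pm n}$ be a weight basis of $\C^{2n+1}$. The lower dominant
weights are $\varepsilon_1+\varepsilon_2$, $\varepsilon_1$ and $0$. The first two
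weight spaces are spanned by $z_1z_2$ and $z_1z_0$. These vectors are not
annihilated by $E_{\varepsilon_1-\varepsilon_2}$ and $E_{\varepsilon_2}$,
respectively, although the roots are orthogonal to their weights. A vector in
$S_\lambda(0)$ would be invariant, hence zero.

For $C_n$ we have $\lambda=(2,\dots,2)$, and all weights have coordinates between
$-2$ and $2$. Let $0\ne v\in S_\lambda(\nu)$. Denote by $I_2,I_1,I_0$ the sets of
places where $\nu$ equals $2,1,0$, and put $b=|I_1|$, $c=|I_0|$.

By the bound on the coordinates, $v$ is annihilated by all positive root vectors
involving an index from $I_2$, and by $E_{2\varepsilon_i}$ for $i\in I_1$. By
definition it is annihilated by the algebras $\fr{sl}_b$ and $\fr{sp}_{2c}$ acting
on the places $I_1$ and $I_0$. Taking commutators, we see that it is also
annihilated by $E_{\varepsilon_i+\varepsilon_j}$ for all $i,j\in I_1$. The
remaining positive root vectors are $E_{\varepsilon_i\pm\varepsilon_j}$ with
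$i\in I_1$, $j\in I_0$. They span a module $\fr m\cong\C^b\otimes\C^{2c}$.

The space $[\fr m,\fr m]$ is spanned by vectors $E_{\varepsilon_i+\varepsilon_j}$
with $i,j\in I_1$, so it commutes with $\fr m$ and annihilates $v$. Acting on $v$
therefore defines an $\fr{sl}_b$-equivariant map $\Sym(\fr m)\to V_\lambda$. By the
Poincar\'e-Birkhoff-Witt theorem its image contains everything obtained from $v$
by positive root vectors, in particular $v_\lambda$. The vector $v_\lambda$ is
$\fr{sl}_b$-invariant. Hence it is the image of an invariant element of weight
$\lambda-\nu$, and such an element has degree $b$. By Cauchy's formula the
invariants in $\Sym^b(\C^b\otimes\C^{2c})$ form the module $\bigwedge^b\C^{2c}$.
Its weights have coordinates $0,\pm1$ on $I_0$, while $\lambda-\nu$ equals $2$
there. So $c=0$. Then $\fr m=0$ and $v$ is proportional to $v_\lambda$.
\end{pf}

\subsection{The remaining weights}

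\begin{fact}\label{rest}
In types $B_n$, $C_n$, $F_4$ and $G_2$, a dominant weight with $\ell(\lambda)\ge3$
which is not listed in Fact~\ref{exc} is not rigid.
\end{fact}
\begin{pf}
Every such weight is the sum of a dominant weight and either a weight from the
table below or one of
\begin{equation}\label{special}
2\varpi_i\ \mbox{of}\ C_n\ (1<i<n),\qquad 2\varpi_4\ \mbox{of}\ F_4.
\end{equation}
By Fact~\ref{cartan} it suffices to treat these.

In each row of the table $\lambda(H_\beta)\ge3$ and $\nu=\lambda-\beta$ is
dominant. The last column says that $\beta$ is long, or lists the $k$ for which
$\beta+\alpha_k$ is a root (the index $0$ is to be ignored). We have $\nu(H_k)>0$
for all listed $k$, so Fact~\ref{step} applies.
\begin{center}\small
\begin{tabular}{l|l|l|l|l}
type & $\lambda$ & $\beta$ & $\nu$ & $k$\\ \hline
any & $3\varpi_i$ & $\alpha_i$ & $3\varpi_i-\alpha_i$ & adjacent to $i$\\
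$B_n$ & $\varpi_i+\varpi_j$, $i<j<n$ & $\varepsilon_i+\varepsilon_j$ &
 $\varpi_{i-1}+\varpi_{j-1}$ & long\\
$B_n$ & $2\varpi_i$, $1<i<n$ & $\varepsilon_{i-1}+\varepsilon_i$ &
 $\varpi_{i-2}+\varpi_i$ & long\\
$B_n$ & $\varpi_i+\varpi_n$, $i<n$ & $\varepsilon_i$ & $\varpi_{i-1}+\varpi_n$ &
 $i-1$, $n$\\
$C_n$ & $\varpi_i+\varpi_j$, $i<j\le n$ & $\varepsilon_i+\varepsilon_j$ &
 $\varpi_{i-1}+\varpi_{j-1}$ & $i-1$, $j-1$\\
$F_4$ & $2\varpi_1$ & $(1,1,0,0)$ & $\varpi_1$ & long\\
$F_4$ & $\varpi_1+\varpi_4$ & $(1,1,0,0)$ & $\varpi_4$ & long\\
$F_4$ & $\varpi_2$ & $(1,0,1,0)$ & $\varpi_1$ & long\\
$F_4$ & $\varpi_3$ & $\frac12(1,1,1,1)$ & $\varpi_4$ & $4$\\
$G_2$ & $2\varpi_1$ & $2\alpha_1+\alpha_2$ & $\varpi_1$ & $1$\\
$G_2$ & $\varpi_2$ & $\alpha_1+\alpha_2$ & $\varpi_1$ & $1$
\end{tabular}
\end{center}

The weights (\ref{special}) need a different vector. Write $\lambda=2\varpi$, and
realize $V_\lambda$ as the submodule of $\Sym^2V_\varpi$ generated by $w^2$, where
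$w=v_\varpi$. In each case we specify $\nu$ and a set $\Gamma$ of positive roots.
Let $\fr l'$ be generated by the root vectors orthogonal to $\nu$, and let $\fr m$
be spanned by the $E_{-\gamma}$ with $\gamma\in\Gamma$.
\begin{itemize}
\item For $C_n$ take $\nu=\varpi_{i-2}+\varpi_i$ and
$\Gamma=\{\varepsilon_j\pm\varepsilon_k:\ j\in\{i-1,i\},\ k>i\}$. Then
$\fr l'=\fr{sl}_{i-2}\oplus\fr{sl}_2\oplus\fr{sp}_{2(n-i)}$, and $\fr m$ is the
product $\C^2\otimes\C^{2(n-i)}$ of two symplectic modules.
\item For $F_4$ take $\nu=\varpi_4$ and $\Gamma=\{\frac12(1,\pm1,\pm1,\pm1)\}$.
Then $\fr l'=\fr{so}_7$, and $\fr m$ is its eight-dimensional spin module.
\end{itemize}
In both cases $\fr l'w=0$ and $\fr m$ is an orthogonal $\fr l'$-module. So there is
a nonzero symmetric invariant tensor
$\sum c_{\gamma\gamma'}E_{-\gamma}\otimes E_{-\gamma'}$. Its weight is
$-\varepsilon_{i-1}-\varepsilon_i$ in the first case and $-\varepsilon_1$ in the
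second, which is $\nu-\lambda$ in both. Consequently
\[
v=\sum c_{\gamma\gamma'}E_{-\gamma}E_{-\gamma'}\,w^2\in S_\lambda(\nu).
\]
Modulo multiples of $w$, this vector equals
$2\sum c_{\gamma\gamma'}(E_{-\gamma}w)(E_{-\gamma'}w)$. The vectors $E_{-\gamma}w$
are nonzero because $\varpi(H_\gamma)>0$. Their weights differ from each other and
from $\varpi$, so they are linearly independent modulo $w$. Hence $v\ne0$.
\end{pf}

\end{document}
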